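# Good triples of operads: an optimal structure theorem, a classification, and three problems of Loday

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, over any field, that the Poincaré–Birkhoff–Witt and Cartier–Milnor–Moore theorems hold for a type of generalised bialgebra if and only if the canonical map from free algebras to cofree coalgebras is surjective. We classify the mixed distributive laws with this property. In characteristic zero, a morphism of operads comes from a good triple if and only if it has the PBW property. We then resolve the three problems on good triples in Loday's 2011 problem list.

## 1. Introduction

A generalised bialgebra in Loday's sense is an algebra over an operad $\mathcal A$ and a coalgebra over a cooperad $\mathcal C$, subject to distributive relations. Its primitive elements form an algebra over a suboperad $\mathcal P\subset\mathcal A$. The triple $(\mathcal C,\mathcal A,\mathcal P)$ is *good* if every conilpotent bialgebra is cofree and is the enveloping algebra of its primitives. The model is $(\mathrm{Com}^*,\mathrm{As},\mathrm{Lie})$. The theory is governed by a canonical map $\varphi:\mathcal A\to\mathcal C$.

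### Previous results

* Loday [L1, Theorem 2.5.1] proved that a triple is good if $\varphi$ has a natural coalgebra section, in characteristic zero or for nonsymmetric operads.
* Livernet, Mesablishvili and Wisbauer [LMW] recast the theory in terms of mixed distributive laws between monads and comonads. They recovered the case where $\varphi$ is invertible.
* Burgunder and Delcroix-Oger [BD] showed, in characteristic zero, that every isomorphism $\mathcal A\cong\mathcal C$ of $\mathbb S$-modules gives a rigidity theorem. They replace distributive laws by the weaker notion of a *confluence law*.
* Dotsenko and Tamaroff [DT, Theorem 3.1] proved that $\mathcal P\to\mathcal A$ has the functorial PBW property if and only if $\mathcal A$ is a free right $\mathcal P$-module.

Loday's section does not exist in characteristic $p$, even for the classical triple. He asked for a theory in that case [L2, §12]. Dokas, Frankland and Ikonicoff [DFI, Introduction] record the formulation of the correct hypotheses as an open problem.

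### Main results

Let $k$ be any field. Let $A$ be a connected analytic monad and $C$ a connected analytic comonad on vector spaces. These are defined in §2, and include operads, cooperads and their divided power versions.

A *law* is a mixed distributive law $\lambda:AC\to CA$, as in [LMW]. It determines a coaction $\alpha:A\to CA$, a map $\varphi:A\to C$, and a submonad $P\subset A$ with $PV=\operatorname{Prim}AV$. All coalgebras are conilpotent.

**Theorem A (structure theorem).** *For any law, the following are equivalent.*

1. *$\varphi$ is surjective.*
2. *Every bialgebra is cofree as a coalgebra.*
3. *Every bialgebra is generated by its primitive elements.*
4. *$\operatorname{Prim}$ is an equivalence from bialgebras to $P$-algebras.*

*In this case the inverse equivalence is the enveloping algebra functor $U$, and $\operatorname{gr}UL\cong CL$ naturally in the $P$-algebra $L$.*

We call such a law, and the triple $(C,A,P)$, *good*.

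For a submonad $P\subset A$, let $\mu:AP\to A$ be the multiplication. Call a morphism $s:C\to A$ a *basis* if $\psi_s=\mu\circ sP:CP\to A$ is invertible. Write $\iota$ and $\varepsilon$ for the inclusion of, and the projection onto, the degree one part.

**Theorem B (classification).**

1. *The assignment $\lambda\mapsto\alpha$ is a bijection from good laws to those coactions for which $\varphi$ is surjective and $\mu:AP\to A$ is a coalgebra map.*
2. *Fix a submonad $P\subset A$ and a retraction $\rho:A\to P$ of analytic functors. (One always exists in characteristic zero.) Good laws with primitive monad $P$ correspond bijectively to bases $s:C\to A$ with $\rho s=\iota\varepsilon$.*

The parameter set in (2) does not involve the comultiplication of $C$. This gives a converse to Loday's theorem.

**Corollary C.** *Let $\operatorname{char}k=0$. Let $\mathcal P\to\mathcal A$ be a morphism of connected operads and $\mathcal C$ a connected cooperad. Then $(\mathcal C,\mathcal A,\mathcal P)$ is good for some law if and only if $\mathcal A\cong\mathcal C\circ\mathcal P$ as right $\mathcal P$-modules. In particular, a morphism of connected operads has the PBW property if and only if it belongs to a good triple.*

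### Loday's problems

Written on elements, a law gives relations

$$\delta\bigl(\nu(x_1,\dots,x_n)\bigr)=\sum(\nu_1\otimes\dots\otimes\nu_m)\,\omega\,(\delta_1x_1\otimes\dots\otimes\delta_nx_n),\tag{$*$}$$

with operations $\nu,\nu_i$, cooperations $\delta,\delta_j$ and permutations $\omega$. The sum may be infinite, although only finitely many terms are nonzero on given elements. We call the relation *finite* if the sum is finite. Theorem B and Corollary C concern all laws, and the distinction matters in the first problem below.

* **[L2, §10]** conjectures that every binary quadratic Koszul operad $\mathcal Q$ belongs to a good triple $(\mathcal Q^*,\mathcal Q,\mathrm{Id})$. This was known for confluence laws [BD]. In characteristic zero we prove it for mixed distributive laws and disprove it for finite relations (Theorem E).
* **[L2, §11]** conjectures a good triple $(\mathrm{Com}^*,\mathcal X,\mathrm{preLie})$, whose free algebra on one generator would be the Grossman–Larson Hopf algebra. Such triples exist, but none has this last property (Theorem F).
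* **[L2, §12]** asks for divided power structure theorems in characteristic $p$. We prove both proposed statements when $\varphi$ splits, and determine what happens when it does not (Theorem D).

## 2. Coalgebras and coactions

### Conventions

An *analytic functor* is a sum $F=\bigoplus_{n\ge1}F_n$, where $F_n$ is a strict polynomial functor of degree $n$ [FS], extended to all vector spaces by filtered colimits. These functors form an abelian category, closed under composition. Morphisms preserve degree, and kernels and images are computed pointwise. The composite $F_rG$ lies in degrees $\ge r$, and its degree $r$ part is $F_rG_1$.

We call $F$ *connected* if $F_1=\mathrm{Id}$. A connected monad $(A,m)$ has unit $\iota$, and a connected comonad $(C,\Delta)$ has counit $\varepsilon$. For degree reasons, $\varepsilon:AV\to V$ is an algebra structure and $\Delta\iota=\iota\iota$. In characteristic zero, analytic functors are the Schur functors of $\mathbb S$-modules. All our $\mathbb S$-modules are finite dimensional in each arity and zero in arity $0$.

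Every endofunctor $F$ of vector spaces preserves the following.

* *Injections and surjections*, because they split.
* *Intersections of two subspaces* $X,Y\subset V$. To see this, apply $F$ to a projection onto $X$ that maps $Y$ into $X\cap Y$.
* *Reflexive coequalisers*, because they split. Indeed, let $d_0,d_1:X\to Y$ have a common section $s_0$, and let their coequaliser $q$ have a section $r$. Since $d_1(\ker d_0)=\ker q$, there is $u:Y\to\ker d_0$ with $d_1u=rq-1$. Then $t=s_0+u$ satisfies $d_0t=1$ and $d_1t=rq$.

### The symbol map

Let $\theta=\sum\theta_n:H\to\bigoplus C_nH$ be a coalgebra. Put
$$F_rH=\theta^{-1}(C_{\le r}H).$$
This filtration is exhaustive, $F_0H=0$, and $F_1H=\operatorname{Prim}H=\{x:\theta x=\iota x\}$. Coalgebra maps preserve it.

**Lemma 1.** *The maps $\theta_r$ induce a natural injection*
$$\sigma:\operatorname{gr}H\to C(\operatorname{Prim}H).$$
*It is bijective if and only if $H$ is cofree. A map of cofree coalgebras that is bijective (respectively surjective) on primitives is bijective (respectively surjective).*

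*Proof.* Let $x\in F_rH$. The element $C(\theta)\theta x=\Delta\theta x$ has total degree at most $r$. Its component $C_r(\theta)\theta_rx$ in $C_r(CH)$ therefore lies in $C_r(\iota H)$. It also lies in $C_r(\theta H)$, and $\iota H\cap\theta H=\theta(\operatorname{Prim}H)$. Since $C_r(\theta)$ is injective, $\theta_rx\in C_r(\operatorname{Prim}H)$. The kernel of $\theta_r$ on $F_rH$ is $F_{r-1}H$, so $\sigma$ is defined and injective.

For $H=CW$, degrees and the identity $C(\varepsilon)\Delta=1$ show that $F_rH=C_{\le r}W$ and that $\sigma$ is the identity.

Conversely, suppose $\sigma$ is bijective, and choose a linear retraction $\pi:H\to\operatorname{Prim}H$. The coalgebra map $C(\pi)\theta:H\to C(\operatorname{Prim}H)$ has associated graded $\sigma$, so it is invertible. The last assertion follows from the naturality of $\sigma$. ∎

### Coactions

A *coaction* is a morphism $\alpha:A\to CA$ making every $AV$ a coalgebra. Set
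$$\varphi=C\varepsilon\circ\alpha:A\to C,\qquad P=\ker(\alpha-\iota A).$$
Then $PV=\operatorname{Prim}AV$ contains $V$, and $\varphi_V$ is a coalgebra map that is the identity on $V$. By Lemma 1,

$$\text{if every }AV\text{ is cofree, then }\varphi\text{ is surjective.}\tag{1}$$

Following [BD], an *$\alpha$-bialgebra* is an algebra and coalgebra $H$ for which the canonical algebra map $A(\operatorname{Prim}H)\to H$ is a coalgebra map.

Call $\alpha$ *admissible* if every $AV$ is an $\alpha$-bialgebra, that is, if $\mu:APV\to AV$ is a coalgebra map. Then $\mu$ carries the primitives $PPV$ into $PV$, so $P$ is a submonad. Likewise, the primitives of every $\alpha$-bialgebra form a $P$-subalgebra.

**Lemma 2.** *Let $H$ be an $\alpha$-bialgebra, $L=\operatorname{Prim}H$, and $f:AL\to H$ the canonical map. For $a\in A_rL$,*
$$f(a)\in F_rH\quad\text{and}\quad\theta_rf(a)=\varphi(a)\in C_rL.\tag{2}$$
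*If $\varphi$ is surjective, then $H$ is cofree and $F_rH=f(A_{\le r}L)$.*

*Proof.* For degree reasons, $\alpha(a)\in C_{\le r}(AL)$, and its component in $C_r(AL)$ is $\varphi(a)\in C_r(A_1L)$. Applying $C(f)$ gives (2). If $\varphi$ is surjective, then (2) shows that $\sigma$ is bijective and that $F_rH=f(A_rL)+F_{r-1}H$. ∎

### Laws

Mixed distributive laws correspond to liftings $\hat C$ of the comonad $C$ to $A$-algebras, via $\hat C(H,h)=(CH,\,Ch\circ\lambda_H)$. A *$\lambda$-bialgebra* is an algebra and coalgebra $H$ such that $\theta:H\to\hat CH$ is an algebra map. See [LMW, 3.1]. We require our laws to be morphisms of analytic functors.

The map $\alpha=\lambda\circ A\iota$ is the algebra map $AV\to\hat C(AV)$ extending the inclusion of $V$. It is a coaction, because the coalgebra axioms compare algebra maps that agree on $V$. Thus $AV$ is a $\lambda$-bialgebra.

Every $\lambda$-bialgebra $H$ is an $\alpha$-bialgebra, because $\theta f$ and $C(f)\alpha$ are algebra maps that agree on $\operatorname{Prim}H$. In particular, *the coaction of any law is admissible.*

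## 3. Enveloping algebras and reconstruction of the law

Throughout this section, $\alpha$ is an admissible coaction with $\varphi$ surjective. We do not assume that it comes from a law.

For a $P$-algebra $(L,l)$, let $q:AL\to UL$ be the coequaliser of the reflexive pair
$$\mu_L,\ Al:\ APL\rightrightarrows AL.$$
Both are maps of algebras and of coalgebras, so $UL$ inherits both structures. As an algebra it is the enveloping algebra: $U$ is left adjoint to restriction from $A$-algebras to $P$-algebras, with unit $i=q\iota:L\to UL$.

**Proposition 3.** *The map $i$ is an isomorphism onto $\operatorname{Prim}UL$, and $\operatorname{gr}UL\cong CL$ naturally. The functors $U$ and $\operatorname{Prim}$ are inverse equivalences between $P$-algebras and $\alpha$-bialgebras.*

*Proof.* Consider the beginning of the bar complex,
$$AP^2L\xrightarrow{\ \partial_2=\mu_{PL}-Am_L+APl\ }APL\xrightarrow{\ \partial_1=\mu_L-Al\ }AL.$$
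Each face is a coalgebra map, so this is a filtered complex. By Lemmas 1 and 2, $\operatorname{gr}AW=CPW$ for every $W$, and the associated graded of each face is $C$ applied to its restriction to primitives.

The associated graded complex is therefore obtained by applying $C$ to the simplicial bar resolution $P^{\bullet+1}L\to L$ and taking alternating sums. That resolution has an extra degeneracy, which every functor preserves. Hence
$$CP^3L\to CP^2L\to CPL\xrightarrow{Cl}CL\to0\tag{3}$$
is exact.

It follows that $\operatorname{im}\partial_1\cap F_rAL=\partial_1(F_rAPL)$. Indeed, suppose $\partial_1x\in F_r$ and $x\in F_n$ with $n>r$. The class of $x$ in $\operatorname{gr}_n$ is a cycle. By (3), we can subtract a boundary from $x$ to move it into $F_{n-1}$, and then repeat.

Put $G_r=q(F_rAL)\subset F_rUL$. The preceding paragraph gives
$$\operatorname{gr}^GUL=\operatorname{coker}(\operatorname{gr}\partial_1)=CL.$$
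Since $q|_{PL}=i\circ l$, the degree one part says that $i$ is injective with image $G_1$. By the naturality of $\sigma$, the composite
$$CL=\operatorname{gr}^GUL\to\operatorname{gr}^FUL\xrightarrow{\sigma}C(\operatorname{Prim}UL)$$
is $C(i)$, which is injective. So an element of $G_r\setminus G_{r-1}$ never lies in $F_{r-1}$. As $G$ is exhaustive, $G=F$. This proves the first sentence.

Since $q$ is a coalgebra map, $UL$ is an $\alpha$-bialgebra. For any $\alpha$-bialgebra $H$, the canonical map $U(\operatorname{Prim}H)\to H$ is a map of algebras and of coalgebras. Both sides are cofree by Lemma 2, and the map is bijective on primitives. By Lemma 1 it is invertible. ∎

The next argument follows the principle that a Galois extension carries a canonical entwining. This is due to Brzeziński and Hajac [BH] for rings; see Böhm and Menini [BM] for functors. Here Proposition 3 makes the Galois condition automatic.

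**Proposition 4.** *There is a unique law $\lambda$ inducing $\alpha$. Its bialgebras are exactly the $\alpha$-bialgebras.*

*Proof.* Regard an $A$-algebra $(H,h)$ as a $P$-algebra, and let $e_H:UH\to H$ be the counit of the adjunction. The map
$$t_H=C(e_H)\circ\theta_{UH}:UH\to CH$$
is a map of cofree coalgebras and is the identity on the primitives $H$. It is therefore an isomorphism, natural in $H$. Transport the algebra structure of $UH$ along $t_H$. This defines a lifting $\hat C$ of the functor $C$ to $A$-algebras.

For a $P$-algebra $L$, the map $U(i):UL\to U(UL)$ is a coalgebra map, and $e_{UL}\circ U(i)=1$. Hence
$$\theta_{UL}=t_{UL}\circ U(i).\tag{4}$$
So $\theta_{UL}:UL\to\hat C(UL)$ is an algebra map. The identities
$$\varepsilon\circ t_H=e_H,\qquad \Delta\circ t_H=\hat C(t_H)\circ\theta_{UH}$$
now show that $\varepsilon$ and $\Delta$ are algebra maps. Thus $\hat C$ is a lifted comonad, and it defines a mixed distributive law $\lambda$.

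By (4) and Proposition 3, every $\alpha$-bialgebra is a $\lambda$-bialgebra. In particular, $\alpha_V:AV\to\hat C(AV)$ is an algebra map extending the inclusion of $V$, so $\lambda$ induces $\alpha$. The reverse inclusion of bialgebras was shown in §2.

For any lifting that induces $\alpha$, the map $\tau_H=Ch\circ\alpha_H:AH\to\hat CH$ is an algebra map. It equals $t_Hq$, so it is surjective. The structure map $\hat h$ of $\hat CH$ is thus determined by
$$\hat h\circ A\tau_H=\tau_H\circ m_H.$$
This proves uniqueness.

Finally, for $H=AV$, both $A\tau_H$ and $\tau_Hm_H$ are morphisms of analytic functors of $V$, and the first is surjective. So $\hat h$ and $\lambda=\hat h\circ AC\iota$ are morphisms of analytic functors. ∎

**Remark.** Loday's original setting is included. Suppose, in characteristic zero, that the free algebras are naturally bialgebras for a system of relations $(*)$. Induction on degree shows that every conilpotent bialgebra for these relations is an $\alpha$-bialgebra, so $\alpha$ is admissible. If $\varphi$ is surjective, every $\alpha$-bialgebra is a quotient of a free one by Lemma 2, and so satisfies the relations. The law of Proposition 4 then has exactly Loday's conilpotent bialgebras.

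## 4. Proofs of the main theorems

**Proof of Theorem A.** The coaction of a law is admissible. So (1) implies (2), (3), (4) and the final statement, by Lemma 2 and Propositions 3 and 4. The implication (2)⇒(1) is formula (1) of §2.

(3)⇒(1). Give $V$ the algebra structure $\varepsilon$. Then $\hat CV$ is a bialgebra with primitive part $V$. The algebra map $AV\to\hat CV$ extending the inclusion of $V$ is $\hat C(\varepsilon)\alpha=\varphi_V$. It is surjective by (3).

(4)⇒(3). The image of $A(\operatorname{Prim}H)\to H$ is a sub-bialgebra with the same primitives as $H$. An equivalence reflects isomorphisms, so this image is $H$. ∎

**Proof of Theorem B.** Part (1) follows from Proposition 4 and the admissibility of the coaction of a law.

For (2), let $s$ be a basis with $\rho s=\iota\varepsilon$. Then $s$ is the identity in degree one. Transport the cofree coalgebra structure of $CPV$ along $\psi=\psi_s$ to obtain a coaction on $A$. Its primitive part is $\psi(C_1P)=P$, and $\varphi$ is surjective by formula (1). Associativity gives
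$$\mu=\psi\circ Cm\circ(\psi P)^{-1},$$
which is a coalgebra map. By part (1), the coaction comes from a unique good law. For this law, $s=\psi\circ C\iota$ is a coalgebra map.

Conversely, take a good law with primitive monad $P$. By Lemma 1, $\tilde\rho=C\rho\circ\alpha:A\to CP$ is a coalgebra isomorphism. A coalgebra map $s:C\to A$ satisfies $\rho s=\iota\varepsilon$ if and only if $\tilde\rho s=C\iota$, so there is exactly one such $s$.

For this $s$, the map $\psi_s=\mu\circ sP$ is a map of cofree coalgebras and is the identity on primitives. Hence $s$ is a basis, and $\alpha$ is the coaction transported along $\psi_s$. The two constructions are therefore mutually inverse. ∎

**Proof of Corollary C.** If the triple is good, choose $\rho$ by Maschke's theorem. Then $\psi_s$ is the required isomorphism.

Conversely, let $\psi:\mathcal C\circ\mathcal P\to\mathcal A$ be an isomorphism of right modules, rescaled to be the identity in arity one. Its restriction to $\mathcal C(1)\circ\mathcal P=\mathcal P$ is the given morphism, which is thus injective. Apply Theorem B with $\rho=\varepsilon P\circ\psi^{-1}$ and $s=\psi\circ C\iota$.

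For the last assertion, note that every connected $\mathbb S$-module has a cooperad structure, dual to the operad in which all nontrivial compositions vanish. ∎

For example, the PBW morphism $\mathrm{preLie}\to\mathrm{Dend}$ of [DT] belongs to a good triple. Loday also expected Koszul duality to produce new good triples [L1, Introduction], and this now follows.

**Corollary 5.** *Let $\operatorname{char}k=0$, and let $\mathcal P\to\mathcal A\to\mathcal Z$ be morphisms of binary quadratic Koszul operads. Suppose that $\mathcal P\to\mathcal A$ belongs to a good triple and that $\mathcal A\to\mathcal Z$ induces $\mathcal A\circ_{\mathcal P}\mathrm{Id}\cong\mathcal Z$. Then $((\mathcal P^!)^*,\mathcal A^!,\mathcal Z^!)$ is good for some law.*

*Proof.* We use the Koszul complexes of [LV, Chapters 6–7]. Since $\mathcal A$ is free over $\mathcal P$, the map $\mathcal A\circ_\kappa\mathcal P^{¡}\to\mathcal Z$ is a quasi-isomorphism of left $\mathcal A$-modules. Filtering $\mathcal A^{¡}\circ_\kappa\mathcal A\circ_\kappa\mathcal P^{¡}$ by the weight of each outer factor in turn gives
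$$H(\mathcal A^{¡}\circ_\kappa\mathcal Z)\cong\mathcal P^{¡}.$$
In arity $n$ this lies in the top degree $n-1$.

After dualising and suspending, $\mathcal A^!\circ_\kappa(\mathcal Z^!)^{¡}$ has homology $\mathcal P^!$, concentrated in degree zero. This complex computes $\operatorname{Tor}^{\mathcal Z^!}(\mathcal A^!,\mathrm{Id})$. A right module with vanishing higher Tor is free on its $\operatorname{Tor}_0$ [DT, Proposition 4.1]. Representations of $\mathbb S_n$ are self-dual, so Corollary C applies. ∎

## 5. Positive characteristic

For an $\mathbb S$-module $\mathcal M$, put
$$S\mathcal M(V)=\bigoplus_n(\mathcal M(n)\otimes V^{\otimes n})_{\mathbb S_n},\qquad \Gamma\mathcal M(V)=\bigoplus_n(\mathcal M(n)\otimes V^{\otimes n})^{\mathbb S_n}.$$
Let $\Lambda\mathcal M$ be the image of the norm map $N:S\mathcal M\to\Gamma\mathcal M$. Fresse [F, §1.1] showed that $S$ and $\Gamma$ carry the product $\circ$ to composition of functors, compatibly with $N$. A mixed distributive law of $\mathbb S$-modules therefore gives laws for both $(S\mathcal C,S\mathcal A)$ and $(\Gamma\mathcal C,\Gamma\mathcal A)$.

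Ordinary algebras are $S\mathcal A$-algebras, and ordinary conilpotent coalgebras are $\Gamma\mathcal C$-coalgebras. The other two choices carry divided powers. In our notation, the two triples proposed in [L2, §12] are $(\Gamma\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ and $(S\mathcal C,S\mathcal A,S\mathcal P)$.

**Theorem D.** *Over any field, take a mixed distributive law between a connected operad $\mathcal A$ and a connected cooperad $\mathcal C$. Suppose that every $\varphi(n):\mathcal A(n)\to\mathcal C(n)$ is surjective, and let $\mathcal P=\ker(\alpha-\iota)$ be the operad of primitive operations.*

1. *The triple $(S\mathcal C,S\mathcal A,P')$ is good, where $P'$ is the image of $S\mathcal P\to S\mathcal A$.*
2. *The triple $(\Gamma\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ is good if and only if $\mathcal A(n)^Y\to\mathcal C(n)^Y$ is surjective for every $n$ and every Young subgroup $Y\subset\mathbb S_n$.*
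3. *If the $\varphi(n)$ have equivariant sections, then both of Loday's triples are good.*
4. *If every $\mathcal A(n)$ is a projective $k\mathbb S_n$-module, then $(S\mathcal C,S\mathcal A,\Lambda\mathcal P)$ and $(\Lambda\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ are good. Moreover, $U$ is an equivalence from $\Gamma\mathcal P$-algebras to primitively generated ordinary conilpotent bialgebras, with $\operatorname{gr}UL\cong\Lambda\mathcal C(L)$.*

*Proof.* (1) Put $A=S\mathcal A$. Since $S$ is right exact, $S\varphi$ is surjective and the law is good. Its primitive monad $P$ has multilinear part $\mathcal P$ and contains the submonad $P'$. We must show that $P=P'$.

Let $K_r$ be the kernel of $S\varphi$ on $A_r$. By Lemma 2,
$$K_rV\subset F_{r-1}AV=\mu(A_{<r}PV).$$
Take multilinear parts for $V=k^r$. We find that each element of $\ker\varphi(r)$ is a sum of composites $a(p_1,\dots,p_j)$, with $a\in\mathcal A(j)$, $j<r$ and $p_i\in\mathcal P$. By right exactness, $K_rW$ is the image of $\ker\varphi(r)\otimes W^{\otimes r}$. Hence
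$$K_rW\subset\mu(A_{<r}P'W)\quad\text{for all }W.\tag{5}$$

Given $x\in PV$, write $x=\mu(a)$ with $a\in A_{\le r}P'V$ and $r\geq 1$ minimal. This is possible because $V\subset P'V$. If $r>1$, then $\theta_rx=0$, so formula (2) shows that the top component $a_r$ lies in $K_r(P'V)$. By (5) and associativity, $\mu(a_r)\in\mu(A_{<r}P'V)$. This contradicts minimality. So $r=1$ and $x\in P'V$.

(2) Since $\Gamma$ is left exact, the primitive monad is $\Gamma\mathcal P$. The module $V^{\otimes n}$ is a sum of permutation modules $k[\mathbb S_n/Y]$, and all Young subgroups occur once $\dim V\ge n$. The stated condition is thus the surjectivity of $\Gamma\varphi$. Apply Theorem A.

(3) The condition in part (2) holds, which settles the $\Gamma$ case. For the $S$ case, let $s$ be a section of $S\varphi$. By formula (2), $\psi_s:(S\mathcal C)P\to A$ has the identity as its associated graded, so it is invertible. Hence $P$ is a retract of $A$. Taking multilinear parts, $\mathcal P$ is a retract of $\mathcal A$. So $S\mathcal P\to S\mathcal A$ is injective, and part (1) applies.

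(4) Projectivity makes $N:S\mathcal A\to\Gamma\mathcal A$ invertible; call this monad $A$. Since $\Gamma\mathcal P\subset\Gamma\mathcal A$, we get $P'=\Lambda\mathcal P$. This gives the first triple.

Functors preserve injections and surjections, and $N$ is compatible with the comultiplications and the laws. So $\Lambda\mathcal C$ is a subcomonad of $\Gamma\mathcal C$, and the law restricts to $A(\Lambda\mathcal C)\to(\Lambda\mathcal C)A$. The restricted law has primitive monad $\Gamma\mathcal P$. Its canonical map $N\circ S\varphi:A\to\Lambda\mathcal C$ is surjective, so it is good.

Its bialgebras are the ordinary bialgebras with $\theta(H)\subset\Lambda\mathcal C(H)$. They are primitively generated by Theorem A. Conversely, a primitively generated ordinary bialgebra is a quotient of $A(\operatorname{Prim}H)$, so it satisfies $\theta(H)\subset\Lambda\mathcal C(H)$. ∎

**Example.** For the Hopf law on $(\mathrm{Com}^*,\mathrm{As})$, the map $\varphi(n):k\mathbb S_n\to k$ is the augmentation. In characteristic $p$ it kills the invariants for $n=p$, so the condition in (2) fails. In characteristic $2$, the element $[x,x]$ shows that $P'\neq S\mathrm{Lie}$. Thus both of Loday's statements need modification in the nonsplit case.

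Part (4) supplies the modification. Here $\Gamma\mathrm{Lie}$-algebras are restricted Lie algebras [F], and $\Lambda\mathrm{Com}^*(L)=\operatorname{Sym}^+(L)/(x^p:x\in L)$. We recover the restricted PBW and Milnor–Moore theorems [MM, §6]. Part (4) applies equally to the magmatic operad, and so gives these theorems for nonassociative cocommutative bialgebras.

## 6. Self-dual triples

**Theorem E.** *Let $\operatorname{char}k=0$.*

1. *For every connected operad $\mathcal Q$, the triple $(\mathcal Q^*,\mathcal Q,\mathrm{Id})$ is good for some law. Such laws correspond bijectively to the $\mathbb S$-module isomorphisms $\mathcal Q^*\to\mathcal Q$ that are the identity in arity one.*
2. *Let $\mathcal Q$ be the operad of associative algebras satisfying $xyz=yxz=xzy$. It is binary, quadratic and Koszul. No good triple $(\mathcal Q^*,\mathcal Q,\mathrm{Id})$ has finite relations $(*)$ between its binary operations and cooperations.*

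*Proof.* Part (1) is Theorem B with $P=\mathrm{Id}$, together with the self-duality of representations of $\mathbb S_n$.

For (2), split the product into a symmetric part $x\cdot y$ and an antisymmetric part $[x,y]$. The relations say that $\cdot$ is associative and that every composite of two operations involving a bracket vanishes. Thus
$$\mathcal Q(V)=\operatorname{Sym}^+V\oplus\textstyle\bigwedge^2V.$$
The Koszul dual is the coproduct of $\mathrm{Lie}$ with the free operad on one commutative operation. The Jacobi identity is a quadratic Gröbner basis for it, so both operads are Koszul [LV, Chapter 8].

Suppose a good triple with finite relations exists. We will reduce it modulo a prime and reach a contradiction.

Let $\delta$ and $\delta'$ be the cooperations dual to $\cdot$ and $[\ ,\ ]$. Then $\delta$ is coassociative and cocommutative. The map $\varphi:\mathcal Q(V)\to\mathcal Q^*(V)$ is a natural coalgebra isomorphism. Hence $\delta'$ vanishes on $\operatorname{Sym}^+V$, and there is $c\neq0$ with
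$$\delta'[v,w]=c\,(v\otimes w-w\otimes v)\qquad(v,w\in V).$$

Write the four relations for $\delta(x\cdot y)$, $\delta[x,y]$, $\delta'(x\cdot y)$ and $\delta'[x,y]$ in terms of monomials in the generating operations and cooperations. Let $R\subset k$ be the ring generated by their finitely many coefficients and by $c^{\pm1}$.

Fix a basis of $V$, and let $M\subset\mathcal Q(V)$ be the free $R$-module spanned by the monomials. By induction on degree, the relations show that $\delta$ and $\delta'$ map $M$ into $M\otimes_RM$.

Let $\delta^{(n)}$ and $m^{(n)}$ be the iterates of $\delta$ and $\cdot$ with $n$ factors. By naturality and cocommutativity,
$$\delta^{(n)}(v_1\cdots v_n)=f_n\sum_{\pi\in\mathbb S_n}v_{\pi(1)}\otimes\dots\otimes v_{\pi(n)}.$$
Taking distinct basis vectors shows that $f_n\in R$. Setting all $v_i=v$ gives
$$\delta^{(n)}(v^n)=n!\,f_n\,v^{\otimes n}.\tag{6}$$

Now let $v,w$ be distinct basis vectors, and let $x\in B=\mathcal Q(kv)=vk[v]$. Take the component in $B\otimes w$ of the relation for $\delta'[x,w]$. Only the terms of $(*)$ in which $\delta_2=\nu_2=\mathrm{id}$ and $\nu_2$ receives $w$ contribute. The bracket and $\delta'$ vanish on $B$. So this component is
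$$\Bigl(\sum_{r\ge1}e_r\,m^{(r)}\delta^{(r)}x\Bigr)\otimes w,$$
with $e_r\in R$ independent of $x$. Taking $x=v$ gives $e_1=c$. Since $[v^n,w]=0$ for $n\ge2$, we obtain
$$c\,v^n=-\sum_{r\ge2}e_r\,m^{(r)}\delta^{(r)}(v^n)\qquad(n\ge2).\tag{7}$$

The ring $R$ is finitely generated over $\mathbb Z$, so it has a residue field $\mathbb F$ of some characteristic $p>0$. Reduce the coalgebra $vR[v]$ to $v\mathbb F[v]$. Since $c$ is a unit, (7) shows that $\delta(v^n)\neq0$ over $\mathbb F$ for all $n\ge2$.

If $b\,v^i\otimes v^{n-i}$ is a nonzero component of $\delta(v^n)$, then coassociativity gives
$$\delta^{(n)}(v^n)=b\,\delta^{(i)}(v^i)\otimes\delta^{(n-i)}(v^{n-i}).$$
By induction, $\delta^{(n)}(v^n)\neq0$ over $\mathbb F$ for all $n$. For $n=p$ this contradicts (6). ∎

## 7. The Grossman–Larson algebra

The Grossman–Larson Hopf algebra is the enveloping algebra of the Lie algebra underlying the free pre-Lie algebra on one generator. It is cocommutative and not commutative. We identify connected Hopf algebras with their augmentation ideals. The *Hopf relation* says that the coproduct is multiplicative after a unit is adjoined.

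**Theorem F.** *Let $\operatorname{char}k=0$.*

1. *There exist good triples $(\mathrm{Com}^*,\mathcal X,\mathrm{preLie})$.*
2. *In any such triple, an associative operation $*\in\mathcal X(2)$ that satisfies the Hopf relation on free algebras is commutative.*
3. *In any such triple, no operation in $\mathcal X(2)$ makes the coalgebra $\mathcal X(k)$ into the Grossman–Larson Hopf algebra.*

*Proof of (1).* Let an $\mathcal X$-algebra be a commutative associative algebra with a pre-Lie product $\triangleright$ that vanishes whenever one argument is a commutative product. The free algebra is $\operatorname{Sym}^+(\mathrm{preLie}(V))$, with $u\triangleright u'=\pi(u)\triangleright\pi(u')$, where $\pi$ is the projection onto $\operatorname{Sym}^1$. Corollary C applies.

*Proof of (2).* We use undetermined coefficients, as in the classification of distributive laws in [BrM]. Suppose $*$ is not commutative, and let $\triangleright$ be the left pre-Lie product.

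The commutator of $*$ is a nonzero antisymmetric primitive operation. After rescaling $\triangleright$, we therefore have in $\mathcal X(2)$
$$[x,y]:=x*y-y*x=x\triangleright y-y\triangleright x.$$
For a pre-Lie algebra $L$, the bialgebra $UL$ is a conilpotent cocommutative Hopf algebra under $*$, with primitive part $L$. By the classical Milnor–Moore theorem, it is the usual enveloping algebra of $(L,[\ ,\ ])$, and $F_r$ is its PBW filtration.

Put $x\cdot y=\frac12(x*y+y*x)$ and $x\diamond y=x\triangleright y+y\triangleright x$. Let $\langle x,y,z\rangle$ be the average of the six triple $*$-products. Expand $(x\cdot y)\diamond z$ using the PBW decomposition of $\mathcal X(V)=U(\mathrm{preLie}(V))$. Symmetry in $x$ and $y$ gives
$$\begin{aligned}(x\cdot y)\diamond z={}&a\langle x,y,z\rangle+b\bigl(x\cdot(y\diamond z)+y\cdot(x\diamond z)\bigr)+c\,z\cdot(x\diamond y)\\&+\beta\,[x\cdot y,z]+T(x,y,z),\end{aligned}\tag{8}$$
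with $a,b,c,\beta\in k$ and $T\in\mathrm{preLie}(3)$. Here we used $[x\cdot y,z]=x\cdot[y,z]+y\cdot[x,z]$. Being an identity in $\mathcal X(3)$, (8) holds in every $\mathcal X$-algebra.

*Step 1: $a=b=c=0$.* Let $(L,\diamond)$ be the free commutative associative algebra on $x,y,z,w$, with $\triangleright=\frac12\diamond$. Then $UL=\operatorname{Sym}^+L$, and we write $*$ as juxtaposition.

The bracket vanishes on $UL$, so $\triangleright$ is commutative there. A commutative pre-Lie product is associative. So for some $d\in k$ and all $u_1,u_2,u_3\in UL$, (8) becomes
$$\begin{aligned}(u_1u_2)\diamond u_3={}&a\,u_1u_2u_3+b\bigl(u_1(u_2\diamond u_3)+u_2(u_1\diamond u_3)\bigr)\\&+c\,u_3(u_1\diamond u_2)+d\,u_1\diamond u_2\diamond u_3.\end{aligned}\tag{9}$$
Substituting $(xy,z,w)$ gives
$$\begin{aligned}(xyz)\diamond w={}&a\,xyzw+b\,xy(z\diamond w)+b\,z\bigl((xy)\diamond w\bigr)\\&+c\,w\bigl((xy)\diamond z\bigr)+d\,(xy)\diamond(z\diamond w).\end{aligned}$$
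Expand the last three terms by (9). In the monomial basis of $\operatorname{Sym}^+L$, we find these coefficients in $(xyz)\diamond w$:

| monomial | $xyzw$ | $zw(x\diamond y)$ | $xw(y\diamond z)$ | $(x\diamond w)(y\diamond z)$ |
|---|---|---|---|---|
| coefficient | $a(1+b+c)$ | $bc+c^2$ | $bc$ | $0$ |

Symmetry in $x$ and $z$ forces $c=0$. Then
$$\begin{aligned}\bigl((xy)\diamond z\bigr)\diamond w={}&a\,(xyz)\diamond w+b\,\bigl(x(y\diamond z)\bigr)\diamond w\\&+b\,\bigl(y(x\diamond z)\bigr)\diamond w+d\,x\diamond y\diamond z\diamond w.\end{aligned}$$
In this element, $(x\diamond w)(y\diamond z)$ has coefficient $b^2$, and $xyzw$ has coefficient $a^2(1+b)$. By associativity the element equals $(xy)\diamond(z\diamond w)$, in which neither monomial occurs. Hence $b=0$, and then $a=0$.

*Step 2: $\beta=0$.* Now let $L$ be the free pre-Lie algebra on $x,y,z,w$. The space $F_2=F_2UL$ is spanned by $L$ and $L\cdot L$. By (8) and Step 1,
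$$u\diamond\ell\equiv\beta[u,\ell]\pmod L\qquad(u\in F_2,\ \ell\in L).\tag{10}$$
Since $[F_2,L]\subset F_2$, both $F_2\triangleright L$ and $L\triangleright F_2$ lie in $F_2$. Hence $T(L,L,F_2)\subset F_2$. Applying (8) in two ways,
$$\beta[x\cdot y,z\cdot w]\equiv(x\cdot y)\diamond(z\cdot w)\equiv\beta[z\cdot w,x\cdot y]\pmod{F_2}.$$
The class of $[x\cdot y,z\cdot w]$ in $\operatorname{Sym}^3L$ is
$$xz[y,w]+xw[y,z]+yz[x,w]+yw[x,z]\neq0.$$
So $\beta=0$.

*Step 3: the contradiction.* By (10), the operator $\ell\triangleright-$ acts on $F_2/L=\operatorname{Sym}^2L$ as $\frac12\operatorname{ad}\ell$. The pre-Lie identity says that these operators form a representation of the Lie algebra $L$. Hence $\frac14\operatorname{ad}[z,w]=\frac12\operatorname{ad}[z,w]$ on $\operatorname{Sym}^2L$. This is false, because $\operatorname{ad}[z,w]$ does not kill $xy$.

*Proof of (3).* Suppose $*\in\mathcal X(2)$ makes $\mathcal X(k)$ the Grossman–Larson algebra. In characteristic zero, subalgebras of free pre-Lie algebras are free [DU]. The subalgebra of $\mathrm{preLie}(k)$ generated by its degree $n$ component is therefore free, of rank equal to the dimension of that component. These ranks are unbounded.

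The functor $U$ preserves injections, since $\operatorname{gr}UL\cong CL$ naturally. So every finitely generated free $\mathcal X$-algebra embeds in $\mathcal X(k)$ as a bialgebra. It follows that $*$ is associative and satisfies the Hopf relation on all free algebras. It is not commutative, which contradicts (2). ∎
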